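\documentclass{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newenvironment{subproof}{\par\noindent {\it Proof}.\ }{\hfill$\lozenge$\par\vspace{11pt}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Highly connected spanning eulerian subdigraphs\\ in semicomplete digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A connected digraph is {\bf eulerian} if in-degree and out-degree agree at each vertex. We determine the arc-connectivity that forces a semicomplete digraph to have a spanning eulerian subdigraph which is itself $m$-arc-strong and which contains or avoids, as prescribed, each of $k$ given arcs. For all $m\geq 1$ and $k\geq 0$, the answer is exactly $\binom{m+1}{2}+k$. The case in which $m=1$ and all the arcs are avoided was conjectured by Bang-Jensen, Havet and Yeo and recently proved by Chen and Lin.

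We also show that the quadratic term is needed only for the degrees. If $m\geq 2$ and $k$ arcs are deleted from a $(3m-3+k)$-arc-strong semicomplete digraph, then the remaining digraph has a spanning $m$-arc-strong eulerian subdigraph if and only if it has an eulerian factor of minimum out-degree at least $m$. The subdigraphs can be found in polynomial time.

\medskip
\noindent{\bf Keywords:} Semicomplete digraph, Eulerian subdigraph, Prescribed arcs, Arc-connectivity, Convex cost flow.
\end{abstract}

\section{Introduction}

In a {\bf semicomplete} digraph any two vertices are joined by at least one arc, and in a {\bf tournament} by exactly one. The study of spanning closed trails in these digraphs is modelled on results about hamiltonian cycles, such as the following two.

\begin{theorem}[Camion~\cite{camion}]\label{thm:camion}
A semicomplete digraph is hamiltonian whenever it is strong.
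\end{theorem}

\begin{theorem}[Fraisse and Thomassen~\cite{FT}]
A $(k+1)$-strong tournament remains hamiltonian after the deletion of any $k$ arcs.
\end{theorem}

Bang-Jensen, Havet and Yeo~\cite{BHY} looked for counterparts in which vertex-connectivity is replaced by arc-connectivity, and hamiltonian cycles by spanning eulerian subdigraphs.

\begin{theorem}[Bang-Jensen, Havet and Yeo~\cite{BHY}]\label{thm:BHY}
Let $D$ be a semicomplete digraph.
\begin{itemize}
\item[(i)] If $D$ is $2$-arc-strong, then each arc lies in a spanning eulerian subdigraph.
\item[(ii)] If $D$ is $2$-arc-strong, then it has a spanning $(x,y)$-trail for all distinct vertices $x,y$.
\item[(iii)] If $\lambda(D)\geq (k+1)^2/4+1$, then any $k$ arcs are avoided by some spanning eulerian subdigraph.
\end{itemize}
\end{theorem}

They conjectured that $k+1$ suffices in (iii). Bang-Jensen, D\'epr\'es and Yeo~\cite{BDY} lowered the bound to $\lceil (6k+1)/5\rceil$. Recently Chen and Lin~\cite{CL} proved the conjecture of Bang-Jensen and Thomass\'e that a digraph has a spanning eulerian subdigraph when its arc-connectivity is at least its independence number. A refinement of their argument gave the optimal form of (iii).

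\begin{theorem}[Chen and Lin~\cite{CL}]\label{thm:CL}
Deleting $k$ arcs from a $(k+1)$-arc-strong semicomplete digraph leaves a digraph with a spanning eulerian subdigraph.
\end{theorem}

In all these results the subdigraph is only required to be connected. Our main theorem gives the exact threshold when it must be $m$-arc-strong, for any $m$, and it allows each prescribed arc to be either imposed or forbidden.

\begin{theorem}\label{thm:main}
Let $m\geq 1$ and $k\geq 0$, and let $D$ be a $\left(\binom{m+1}{2}+k\right)$-arc-strong semicomplete digraph. For any disjoint sets $F,Z$ of arcs with $|F|+|Z|\leq k$, there is a spanning $m$-arc-strong eulerian subdigraph of $D$ which contains $F$ and avoids $Z$.
\end{theorem}

The bound is best possible for all values of $m$, $|F|$ and $|Z|$, even for tournaments of large minimum degree (Proposition~\ref{prop:sharp}). Theorem~\ref{thm:CL} is the case $m=1$, $F=\emptyset$, and Theorem~\ref{thm:BHY}~(i) is the case $m=k=1$, $Z=\emptyset$. We know of no earlier exact result for $m\geq 2$, even when $k=0$. Theorem~\ref{thm:BHY}~(ii) extends as well.

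\begin{corollary}\label{cor:trail}
Let $D$ be a $(k+2)$-arc-strong semicomplete digraph, and let $F,Z$ be disjoint sets of arcs with $|F|+|Z|\leq k$. For all distinct vertices $x,y$, there is a spanning $(x,y)$-trail which contains $F$ and avoids $Z$.
\end{corollary}

Quadratic connectivity also appears for hamiltonian cycles. Improving a bound of K\"uhn, Lapinskas, Osthus and Patel~\cite{KLOP}, Pokrovskiy~\cite{P} showed that $Cm^2$-strong tournaments have $m$ arc-disjoint hamiltonian cycles, for some constant $C$. It was suggested in~\cite{KLOP} that the real obstacle there is to find a spanning subdigraph with the right degrees. In our setting we can prove a statement of this kind. It may be compared with the theorem of Bang-Jensen and Maddaloni~\cite{BM} that an eulerian factor suffices for a strong semicomplete multipartite digraph to have a spanning eulerian subdigraph.

\begin{theorem}\label{thm:factor}
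Let $m\geq 2$ and $k\geq 0$, let $D$ be a $(3m-3+k)$-arc-strong semicomplete digraph, and let $Z$ be a set of at most $k$ arcs. Then $D\setminus Z$ has a spanning $m$-arc-strong eulerian subdigraph if and only if it has an eulerian factor of minimum out-degree at least $m$.
\end{theorem}

We derive these three results from a single theorem. A {\bf prescription} for $D$ is a pair $(F,Z)$, where $Z\subseteq A(D)$ and $F$ is a multiset of arcs on $V(D)$ which need not belong to $D$. An arc of $D$ is {\bf free} if it is in neither $F$ nor $Z$. A {\bf solution} is a spanning subdigraph $H$, made of free arcs, such that in-degree and out-degree agree at each vertex of the directed multigraph $H+F$.

\begin{theorem}\label{thm:general}
Let $m\geq 1$, $k\geq 0$ and $h\geq\max\{1,3m-3\}$ be integers. Let $D$ be a $(k+h)$-arc-strong semicomplete digraph, and let $(F,Z)$ be a prescription with $|F|+|Z|\leq k$. Assume that
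\begin{itemize}
\item[(a)] $h\geq\binom{m+1}{2}$, or
\item[(b)] in some solution every vertex is incident with at least $2m-1$ arcs.
\end{itemize}
Then some solution has a $(2m-1)$-edge-connected underlying multigraph.
\end{theorem}

The proof does not use Theorems~\ref{thm:camion}--\ref{thm:CL}. We take a solution which minimizes a convex function of the degrees. The dual potentials assign an interval to each vertex, and the intervals define a partial order (Section~\ref{sec:structure}). A lemma on partial orders (Section~\ref{sec:posets}) then turns a small cut of the solution into a small cut of $D$ (Section~\ref{sec:main}). The vertex-splitting network we use is the one used for eulerian factors in~\cite{BHY}. Convex cost flows~\cite{AMO} and isotonic regression~\cite{BBBB}, our other two tools, are classical.

Two natural strengthenings of Theorem~\ref{thm:main} are left open. By Proposition~\ref{prop:sharp} and the comment after it, neither bound could be lowered.

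\begin{problem}
Does every $\binom{m+1}{2}$-arc-strong semicomplete digraph have $m$ arc-disjoint spanning eulerian subdigraphs?
\end{problem}

\begin{problem}\label{prob:alpha}
Does every $\alpha\binom{m+1}{2}$-arc-strong digraph of independence number $\alpha$ have a spanning $m$-arc-strong eulerian subdigraph?
\end{problem}

\section{Terminology}

Digraphs have no loops or parallel arcs, but they may have $2$-cycles. A digraph on at least two vertices is {\bf $k$-arc-strong} if at least $k$ arcs enter each non-empty proper subset of its vertices, and $\lambda(D)$ is the largest such $k$. For a digraph or multiset of arcs $E$, we write $d^+_E(T)$ and $d^-_E(T)$ for the numbers of arcs of $E$ leaving and entering $T$. We call $E$ {\bf balanced} if $d^+_E(v)=d^-_E(v)$ for each vertex $v$. In that case $d^+_E(T)=d^-_E(T)$ for each set $T$. An {\bf eulerian factor} is a balanced spanning subdigraph without isolated vertices.

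We use Hoffman's circulation theorem~\cite{hoffman} in the following form. Suppose that each arc of a directed multigraph has an integer lower bound and an integer upper bound which is at least as large. An integer circulation within these bounds exists if, for every vertex set $T$, the lower bounds of the arcs leaving $T$ sum to at most the upper bounds of the arcs entering $T$.

Let $(Q,\prec)$ be a finite partially ordered set. A set $T\subseteq Q$ is an {\bf ideal} if $u\prec v$ and $v\in T$ imply $u\in T$. It is {\bf non-trivial} if $\emptyset\neq T\neq Q$. An {\bf up-set} is the complement of an ideal. We write $\one_X$ for the indicator function of $X$, and $\delta(X)=\sum_{v\in X}\delta(v)$ for a function $\delta$ on $Q$.

\section{Structure of optimal solutions}\label{sec:structure}

Throughout this section, $D=(V,A)$, $F$, $Z$, $m$, $k$ and $h$ are as in Theorem~\ref{thm:general}. Let $n=|V|$ and let $A_0$ be the set of free arcs. For $\emptyset\neq T\subsetneq V$, put
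\[
s(T)=\bigl(|Z|-d^-_Z(T)\bigr)+\bigl(|F|-d^+_F(T)\bigr).
\]
Thus $s(T)$ counts the arcs of $Z$ which do not enter $T$ and the arcs of $F$ which do not leave $T$. Since $d^-_{A_0}(T)+d^-_F(T)+d^-_Z(T)\geq d^-_D(T)\geq k+h$, we have
\begin{equation}\label{eq:slack}
d^-_{A_0}(T)+d^-_F(T)-d^+_F(T)\geq h+s(T).
\end{equation}
So a solution exists, by Hoffman's theorem with bounds $[0,1]$ on $A_0$ and $[1,1]$ on $F$.

For a solution $H$, write $\deg(v)=d^+_H(v)+d^-_H(v)$. The {\bf cost} of $H$ is $\sum_{v\in V}n^{-\deg(v)}$. A {\bf switch} replaces two arcs $uv,u'v'$ of $H$, having four distinct ends, by free arcs $uv',u'v$ which are not in $H$. It gives a solution with the same degrees. A solution is {\bf optimal} if it has minimum cost and no switch decreases its number of $2$-cycles. From now on, $H$ is a fixed optimal solution.

Put $\gamma(d)=n^{-d}-n^{-d-2}$. Then $\gamma(d)>0$ and $\gamma(d+1)=\gamma(d)/n$.

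\begin{lemma}\label{lem:intervals}
There are real intervals $I_v=[l(v),r(v)]$, $v\in V$, such that:
\begin{itemize}
\item[(i)] $r(u)\leq l(v)$ for every free arc $uv$ not in $H$;
\item[(ii)] $r(u)\geq l(v)$ for every arc $uv$ of $H$;
\item[(iii)] $\gamma(\deg(v))\leq r(v)-l(v)\leq\gamma(\deg(v)-2)$ for every vertex $v$.
\end{itemize}
\end{lemma}

\begin{proof}
Form a weighted digraph with two nodes $v^-,v^+$ for each $v\in V$. It has an arc $u^+v^-$ of weight $0$ for each free arc $uv$ not in $H$, and an arc $v^-u^+$ of weight $0$ for each arc $uv$ of $H$. For each $v$, it also has an arc $v^-v^+$ of weight $-\gamma(\deg(v))$ and an arc $v^+v^-$ of weight $\gamma(\deg(v)-2)$.

The cycles $v^-v^+v^-$ have positive weight. Given any other cycle, modify $H$ by adding $uv$ whenever the cycle uses $u^+v^-$, and deleting $uv$ whenever it uses $v^-u^+$ (where $u\neq v$). The in-degree and out-degree of $v$ both increase by one if the cycle uses $v^-v^+$, both decrease by one if it uses $v^+v^-$, and are otherwise unchanged. We obtain a solution, and the change in cost is the weight of the cycle. Hence no cycle has negative weight.

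Let $p(y)$ be the least weight of a path, possibly of length $0$, ending at the node $y$. For each arc $yy'$, the difference $p(y')-p(y)$ is at most its weight. So $l(v)=-p(v^-)$ and $r(v)=-p(v^+)$ satisfy (i)--(iii).
\end{proof}

Write $u\prec v$ if either $r(u)<l(v)$, or $r(u)=l(v)$ and $uv$ is a free arc not in $H$. The intervals have positive length, so $\prec$ is a strict partial order on $V$.

\begin{lemma}\label{lem:order}
The order $\prec$ has the following properties.
\begin{itemize}
\item[(i)] A free arc $uv$ lies outside $H$ if and only if $u\prec v$. In particular, two incomparable vertices are joined by an arc of $H$, $F$ or $Z$.
\item[(ii)] At least $h+s(T)$ arcs of $H$ leave each non-trivial ideal $T$, and each of them has incomparable ends.
\item[(iii)] For each vertex $b$ there is a partition $(L,Y,R)$ of $V$, with $b\in Y$ and with $L$ and $R$ possibly empty, such that $L$ is an ideal, $R$ is an up-set, $Y$ is an antichain, $u\prec v$ for all $u\in L$ and $v\in R$, and $\deg(u)\leq\deg(b)+2$ for all $u\in Y$.
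\end{itemize}
\end{lemma}

\begin{proof}
(i) This follows from Lemma~\ref{lem:intervals} (i) and (ii), and the fact that $D$ is semicomplete.

\medskip
(ii) By (i), all free arcs entering $T$ are in $H$. As $H+F$ is balanced, $d^+_H(T)$ equals the left side of~\eqref{eq:slack}. If an arc $uv$ of $H$ leaves $T$, then $u\not\prec v$ by (i), and $v\not\prec u$ because $T$ is an ideal.

\medskip
(iii) Fewer than $n$ vertices have degree at least $\deg(b)+3$, and their intervals have length at most $\gamma(\deg(b))/n$. So some point $t\in I_b$ lies in none of these intervals and is not an endpoint of any interval. Take $L=\{v : r(v)<t\}$, $Y=\{v: t\in I_v\}$ and $R=\{v : l(v)>t\}$.
\end{proof}

We call such a partition a {\bf section at $b$}. Every vertex below $b$ is in $L$, and every vertex above $b$ is in $R$.

\begin{lemma}\label{lem:degree}
Every vertex has degree at least $2m-1$ in $H$.
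\end{lemma}

\begin{proof}
Under (b), some solution has cost at most $n^{-(2m-2)}$. A solution with a vertex of degree at most $2m-2$ costs more, so the lemma holds.

Assume (a), and let $(L,Y,R)$ be a section at a vertex $b$. If $L$ or $R$ is empty, then $\{b\}$ or $V\setminus\{b\}$ is an ideal, and $\deg(b)\geq h\geq 2m-1$ by Lemma~\ref{lem:order}~(ii).

Otherwise, let $y=|Y|$, and let $\kappa$ be the total number of arcs of $F$ and $Z$ inside $Y$. By Lemma~\ref{lem:order}, $H$ has no arc from $L$ to $R$. It has at least $h+\kappa$ arcs from $L$ to $Y$, at least $h+\kappa$ from $Y$ to $R$, and at least $\binom y2-\kappa$ inside $Y$. Hence
\[
y(\deg(b)+2)>\sum_{u\in Y}\deg(u)\geq m(m+1)+y(y-1)=2my+(m-y)(m-y+1)\geq 2my .
\]
It follows that $\deg(b)\geq 2m-1$.
\end{proof}

\section{Cuts in partially ordered sets}\label{sec:posets}

Lemma~\ref{lem:order}~(ii) only concerns ideals. The next lemma lets us compare other cuts with them.

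\begin{lemma}\label{lem:poset}
Let $(Q,\prec)$ be a finite partially ordered set. For $S\subseteq Q$, let $i(S)$ be the number of incomparable pairs with exactly one element in $S$. Suppose that $X\subseteq Q$ contains a minimal element of $Q$, and that $Q\setminus X$ contains a maximal element of $Q$. Then there is a random non-trivial ideal $T$ such that:
\begin{itemize}
\item[(i)] $\E\, i(T)\leq i(X)$;
\item[(ii)] $\E\,|T\cap U|\leq |X\cap U|$ for every up-set $U$.
\end{itemize}
\end{lemma}

\begin{proof}
Call a function $\varphi:Q\to\mathbb R$ {\bf decreasing} if $u\prec v$ implies $\varphi(u)\geq\varphi(v)$. Choose a decreasing $\varphi$ which minimizes $\sum_v(\one_X(v)-\varphi(v))^2$. This is the isotonic regression of $\one_X$. Its values are in $[0,1]$, since otherwise truncating it would lower the sum. Put $\delta=\one_X-\varphi$ and $T_\theta=\{v:\varphi(v)>\theta\}$.

For any ideal $I$ and any $\varepsilon>0$, the function $\varphi+\varepsilon\one_I$ is decreasing, so $\delta(I)\leq 0$ by minimality. Each $T_\theta$ is an ideal, and $\varphi-\varepsilon\one_{T_\theta}$ is also decreasing for small $\varepsilon$. Hence $\delta(T_\theta)=0$ for all real $\theta$. In particular $\delta(Q)=0$, and so $\delta(U)\geq 0$ for every up-set $U$.

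Applying these inequalities to singletons, we see that $\varphi=1$ at a minimal element in $X$ and $\varphi=0$ at a maximal element outside $X$. So $T=T_\theta$, with $\theta$ uniform in $[0,1)$, is a non-trivial ideal. It satisfies (ii), since $\E|T\cap U|=\varphi(U)=|X\cap U|-\delta(U)$.

Let $P$ be the set of ordered incomparable pairs $(u,v)$ with $\varphi(u)>\varphi(v)$. Then
\[
\E\, i(T)=\sum_{(u,v)\in P}\bigl(\varphi(u)-\varphi(v)\bigr)\leq i(X)-\sum_{(u,v)\in P}\delta(u)+\sum_{(u,v)\in P}\delta(v).
\]
For fixed $v$, the set $\{u:(u,v)\in P\}$ is obtained from $T_{\varphi(v)}$ by removing the ideal $\{u\in T_{\varphi(v)}:u\prec v\}$. So the sum of $\delta$ over it is non-negative. For fixed $u$, the set $\{v:(u,v)\in P\}$ is obtained from $U=\{v:\varphi(v)<\varphi(u)\}$, which has $\delta(U)=0$, by removing the up-set $\{v\in U:u\prec v\}$. So the sum of $\delta$ over it is non-positive. This proves (i).
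\end{proof}

\section{Highly connected eulerian subdigraphs with prescribed arcs}\label{sec:main}

We begin with the sharpness of Theorem~\ref{thm:main}. The example is a variant of a three-part tournament from~\cite{BHY}. See~\cite{KLOP} for a quadratic lower bound of the same nature for regular subdigraphs.

\begin{proposition}\label{prop:sharp}
Let $m\geq 1$ and $k_1,k_2\geq 0$, and put $g=\binom{m+1}{2}+k_1+k_2-1$. There are $g$-arc-strong tournaments, with arbitrarily large minimum in- and out-degree, having disjoint sets $F$ and $Z$ of $k_1$ and $k_2$ arcs such that no eulerian factor of minimum out-degree at least $m$ contains $F$ and avoids $Z$.
\end{proposition}

\begin{proof}
Let $d>g$. Take regular tournaments on disjoint sets $L$ and $R$ of size $2d+1$. They are $d$-arc-strong, being balanced with at least $2d$ arcs across each cut. Add any tournament on a set $Y$ of $m$ new vertices, and all arcs from $L$ to $Y$ and from $Y$ to $R$. Direct a matching of size $g$ from $R$ to $L$, and all other pairs between these two sets from $L$ to $R$.

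A set which splits $L$ or $R$ is entered by at least $d$ arcs. Let $T$ be a non-empty proper subset which splits neither. If $T\cap L=\emptyset$, then at least $2d$ arcs go from $L$ to $T$. If $L\cup R\subseteq T$, then some vertex of $Y\setminus T$ sends $2d+1$ arcs to $R$. In the remaining case the matching enters $T$. So the tournament is $g$-arc-strong, and all in- and out-degrees are at least $d$.

Let $F$ consist of $k_1$ arcs from $L$ to $R$, and $Z$ of $k_2$ arcs of the matching. A factor as in the statement has at least $m^2-\binom m2=\binom{m+1}2$ arcs from $L$ to $Y$. So at least $\binom{m+1}{2}+k_1$ of its arcs leave $L$, while at most $g-k_2=\binom{m+1}{2}+k_1-1$ enter $L$. This is impossible.
\end{proof}

Taking $\alpha$ pairwise non-adjacent copies of $Y$ and a matching of size $\alpha\binom{m+1}{2}-1$ gives the corresponding example for Problem~\ref{prob:alpha}.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
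We show that the optimal solution $H$ of Section~\ref{sec:structure} has the required property. Suppose that $V$ has a partition into non-empty sets $X$ and $\overline X$ with at most $2m-2$ arcs of $H$ between them, counting both directions.

Two distinct vertices are {\bf close} if they are incomparable or are joined by an arc of $H$. For disjoint sets $S,S'$, let $c(S,S')$ be the number of close pairs with one vertex in each, and put $c=c(X,\overline X)$. Let $N$ be the set of close pairs between $X$ and $\overline X$ which are not joined by an arc of $H$. Then
\begin{equation}\label{eq:N}
c\leq |N|+2m-2 .
\end{equation}
By Lemma~\ref{lem:order}~(i), for each pair in $N$ we can choose one arc of $F$ or $Z$ joining it, which we call its {\bf witness}. All other members of $F$ and $Z$ are {\bf spare}. Let $s'(T)$ be the contribution of the spare arcs to $s(T)$.

A {\bf link} of an ideal $T$ is a pair $\{u,v\}$ with $u\in T$ and $v\notin T$ such that $uv\in A(H)$ or $\{u,v\}\in N$.

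\begin{claim}\label{cl:links}
A non-trivial ideal $T$ has at least $h+|N|+s'(T)$ links, and each link is an incomparable pair.
\end{claim}

\begin{subproof}
The arcs of $H$ give at least $h+s(T)$ links, all incomparable, by Lemma~\ref{lem:order}~(ii). A pair in $N$ is incomparable. Either it is a further link, or its witness neither enters nor leaves $T$ and so is counted in $s(T)-s'(T)$.
\end{subproof}

\begin{claim}\label{cl:inner}
One of $X$ and $\overline X$ contains no minimal and no maximal element of $(V,\prec)$.
\end{claim}

\begin{subproof}
If one part contained a minimal element and the other a maximal element, then Lemma~\ref{lem:poset}~(i) and Claim~\ref{cl:links} would give $h+|N|\leq c$. This contradicts~\eqref{eq:N}, as $h>2m-2$. So a part containing a minimal element contains all the maximal elements, and therefore all the minimal ones.
\end{subproof}

We may assume that $X$ is the part given by Claim~\ref{cl:inner}. Put $x=|X|$. By Lemma~\ref{lem:degree} we have $(2m-1)x\leq 2x(x-1)+2m-2$, that is, $(x-1)(2x-2m+1)\geq 1$. Hence
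\begin{equation}\label{eq:x}
x\geq 2\quad\text{and}\quad x\geq m .
\end{equation}
Put $\Theta=c+2h-4(m-1)$. Then $\Theta\geq c+2$ if $m=1$, and $\Theta\geq c+2m-2$ if $m\geq 2$. In both cases
\begin{equation}\label{eq:theta}
\Theta>c+\frac{x-1}{x}(2m-2).
\end{equation}

The next three claims hold for every $b\in X$. Fix a section $(L,Y,R)$ at $b$, and use the following notation.
\begin{itemize}
\item $W=Y\setminus X$ and $w=|W|$.
\item $\nu$ is the number of vertices of $\overline X$ close to $b$. All vertices of $W$ are among them.
\item $e$ is the number of arcs of $H$ between $b$ and $\overline X$, and $e_W$ is the number between $b$ and $W$.
\item $B$ consists of $b$ and the vertices of $X$ which form a $2-$cycle with $b$ in $H$. These vertices are incomparable with $b$, by Lemma~\ref{lem:order}~(i).
\item $f(u)$ is the number of spare arcs of $F$ incident with $u$.
\item $\sigma$ is $\sum_{u\in W}f(u)$ plus twice the number of arcs of $Z$ inside $W$.
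\end{itemize}
Since $\deg(b)\leq (x-1)+(|B|-1)+e$, we have
\begin{equation}\label{eq:degW}
\deg(u)\leq x+|B|+e\leq 2x+e\qquad\text{for all }u\in W.
\end{equation}

\begin{claim}\label{cl:random}
There are a random non-empty ideal $T\subseteq L$ and a random non-empty up-set $T'\subseteq R$ with the following properties.
\begin{itemize}
\item[(i)] Let $\Lambda$ be the set of links of $T$ and of $V\setminus T'$ which have a vertex in $W$. Then $\Theta\leq \E|\Lambda|-c(W,X)-\sigma$.
\item[(ii)] The expected number of vertices of $T\cup T'$ incomparable with $b$ is at most the number of vertices of $\overline X\setminus W$ incomparable with $b$.
\end{itemize}
\end{claim}

\begin{subproof}
Consider $Q=L\cup(Y\cap X)$ with the induced order. By Claim~\ref{cl:inner}, some minimal element of $V$ is below $b$, and it lies in $L\setminus X$. Also, $b$ is maximal in $Q$. So Lemma~\ref{lem:poset} applies to the subset $L\setminus X$ of $Q$. Let $T$ be the resulting random ideal. The set $Y\cap X$ is an up-set of $Q$ disjoint from $L\setminus X$, so $T\subseteq L$ by Lemma~\ref{lem:poset}~(ii). Thus $T$ is a non-trivial ideal of $V$.

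No link of $T$ has a vertex in $R$, because links are incomparable pairs. The expected number of links inside $Q$ is at most $c(L\setminus X,X)$, by Lemma~\ref{lem:poset}~(i). The other links have a vertex in $W$. Writing $\Lambda_L$ for the set of these, Claim~\ref{cl:links} gives
\[
h+|N|+\E\, s'(T)\leq c(L\setminus X,X)+\E|\Lambda_L| .
\]
In the same way, apply Lemma~\ref{lem:poset} to the subset $R\setminus X$ of $R\cup(Y\cap X)$ with the reversed order. This gives $T'\subseteq R$ such that
\[
h+|N|+\E\, s'(V\setminus T')\leq c(R\setminus X,X)+\E|\Lambda_R| ,
\]
where $\Lambda_R$ is the set of links of $V\setminus T'$ with a vertex in $W$.

An arc of $F$ with tail in $W$ does not leave $T$, and one with head in $W$ does not leave $V\setminus T'$. An arc of $Z$ inside $W$ is spare and enters neither set. Hence $s'(T)+s'(V\setminus T')\geq\sigma$. Adding the two inequalities, we get
\[
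2h+2|N|+\sigma\leq c-c(W,X)+\E|\Lambda| ,
\]
and (i) follows from~\eqref{eq:N}.

For (ii), apply Lemma~\ref{lem:poset}~(ii) to the up-set $\{v\in Q: v\not\prec b\}$. Its elements in $L$ are exactly the vertices of $L$ incomparable with $b$. So the expected number of such vertices in $T$ is at most their number in $L\setminus X$. The same holds for $T'$ and $R\setminus X$.
\end{subproof}

Each link in $\Lambda$ joins a vertex of $W$ to a vertex of $T\cup T'$. If the latter is in $\overline X$, then the link is not in $N$ and so comes from an arc of $H$. We now bound $\E|\Lambda|$ in two ways.

\begin{claim}\label{cl:large}
$\Theta\leq w(2x+e-w)-e_W$.
\end{claim}

\begin{subproof}
No link in $\Lambda$ contains $b$, so at most $c(W,X)-w$ of them have a vertex in $X$. The others come from arcs of $H$ between $W$ and $\overline X\setminus W$. The arcs of $F$ and $Z$ inside $W$ are spare, so there are at most $\sigma/2$ of them. As $W$ is an antichain, $H$ has at least $\binom w2-\sigma/2$ arcs inside $W$. By~\eqref{eq:degW},
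\[
|\Lambda|\leq c(W,X)-w+w(2x+e)-\bigl(w(w-1)-\sigma\bigr)-e_W .
\]
Now use Claim~\ref{cl:random}~(i).
\end{subproof}

\begin{claim}\label{cl:small}
$\Theta\leq w(\nu-w)+w(x+e)$.
\end{claim}

\begin{subproof}
Call a vertex of $\overline X$ {\bf far} if it is not close to $b$. For $u\in W$, let $a^-(u)$ be the number of arcs of $H$ from far vertices of $L$ to $u$, and let $a^+(u)$ be the number from $u$ to far vertices of $R$. We first show that
\begin{equation}\label{eq:far}
a^-(u)+a^+(u)\leq x+e+c(\{u\},B)+f(u).
\end{equation}
If $u$ is close to all of $B$, this follows from~\eqref{eq:degW}. Otherwise some $b'\in B\setminus\{b\}$ is not close to $u$. We treat the case $u\prec b'$. The case $b'\prec u$ is obtained by reversing all arcs and reflecting the intervals.

Suppose that $uv\in A(H)$ for some far vertex $v\in R$. Then $b\prec v$, and since $bb'\in A(H)$,
\[
r(u)\leq l(b')\leq r(b)\leq l(v)\leq r(u).
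\]
Equality holds throughout, so by the definition of $\prec$ both $ub'$ and $bv$ are free arcs outside $H$. Replacing $uv,bb'$ by $ub',bv$ is therefore a switch. It destroys the $2$-cycle $bb'b$, and it creates none, because neither $\{u,b'\}$ nor $\{b,v\}$ is a close pair. This contradicts the optimality of $H$. Hence $a^+(u)=0$.

The witnesses leaving $u$ go to distinct vertices of $X$ close to $u$. So $d^+_F(u)\leq f(u)+c(\{u\},B)+x-|B|$. As $H+F$ is balanced,~\eqref{eq:degW} gives
\[
2a^-(u)\leq 2d^-_H(u)\leq\deg(u)+d^+_F(u)\leq 2x+e+c(\{u\},B)+f(u).
\]
This proves~\eqref{eq:far}.

Now classify the links $\{u,v\}\in\Lambda$, with $u\in W$, according to $v$.
\begin{itemize}
\item The vertex $v$ is incomparable with $b$, or it is a vertex of $\overline X$ which is comparable with $b$ but close to it. By Claim~\ref{cl:random}~(ii), the expected number of such vertices in $T\cup T'$ is at most $\nu-w$. They give at most $w(\nu-w)$ links in expectation.
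\item The vertex $v$ is in $X$ and is comparable with $b$. Then $v\notin B$, so there are at most $c(W,X)-c(W,B)$ such links.
\item The vertex $v$ is far. By~\eqref{eq:far}, there are at most $w(x+e)+c(W,B)+\sigma$ such links.
\end{itemize}
The claim follows by adding these bounds and using Claim~\ref{cl:random}~(i).
\end{subproof}

It remains to choose $b$. As $b$ ranges over $X$, the values of $\nu$ sum to $c$, and those of $e$ sum to at most $2m-2$. By~\eqref{eq:theta} and averaging, some $b\in X$ satisfies
\begin{equation}\label{eq:choice}
x\nu+(x-1)e<\Theta .
\end{equation}
Fix such a vertex. If $w\leq x-1$, then Claim~\ref{cl:small} gives $\Theta\leq x\nu+(x-1)e$, a contradiction. So $w\geq x$. By~\eqref{eq:x} we have $e-e_W\leq 2(\nu-w)\leq x(\nu-w)$, and Claim~\ref{cl:large} gives
\[
\Theta\leq xw+xe-e_W+(w-x)(e-w)\leq x\nu+(x-1)e+(w-x)(e-w).
\]
By~\eqref{eq:choice} the last term is positive, so $w\neq x$. Thus $\nu\geq w\geq x+1$, and~\eqref{eq:choice} yields $\Theta>x(x+1)$.

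On the other hand, $x\geq m$, so some vertex of $X$ is incident with at most one arc of $H$ between $X$ and $\overline X$. Claim~\ref{cl:large}, applied to this vertex, gives $\Theta\leq w'(2x+1-w')\leq x(x+1)$ for some integer $w'$. This contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:factor} and Corollary~\ref{cor:trail}]
Let $H$ be a solution as given by Theorem~\ref{thm:general}. Then $H+F$ is balanced and has at least $2m-1$ arcs across each cut, hence at least $m$ in each direction. So $H+F$ is eulerian and $m$-arc-strong.

For Theorem~\ref{thm:main}, use (a) with $h=\binom{m+1}{2}$. This is allowed because $\binom{m+1}{2}-(3m-3)=(m-2)(m-3)/2\geq 0$. In Theorem~\ref{thm:factor} the condition is clearly necessary, and its sufficiency is (b) with $h=3m-3$ and $F=\emptyset$.

For Corollary~\ref{cor:trail}, use (a) with $m=h=1$, with $k+1$ in place of $k$, and with a new arc $yx$ added to $F$. Deleting this arc from a closed trail through all arcs of $H+F+yx$ leaves the required $(x,y)$-trail.
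\end{proof}

\begin{remark}
An optimal solution can be computed in polynomial time. Split each vertex $v$ into an arc $v^-v^+$, whose flow is the out-degree of $v$ in $H+F$. The term $n^{-\deg(v)}$ is a convex function of this flow, which is at most $2n$, and its values have $O(n\log n)$ bits. So a solution of minimum cost is found by one convex cost flow computation~\cite{AMO}. At most $\binom n2$ switches then make it optimal.
\end{remark}

\end{document}
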